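\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\p}{\mathfrak p}

\title{The constant and the density in the multilinear support problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider points $P_1,\ldots,P_n,Q_1,\ldots,Q_m$ on a product of an abelian variety and a torus over a number field. Perucca proved that if, for a set of primes of density $1$, the order of the reduction of some $Q_i$ divides that of some $P_j$, then there is a relation $cQ_i=\phi(P_j)$. We strengthen the conclusion: up to an explicit factor independent of the points, $c$ can be taken with fewer prime divisors than the list chromatic number of the complete $n$-partite graph with parts of size $m$. This bound is best possible. We also weaken the hypothesis: a relation exists even if the condition fails on a set of small positive density, whose size we give in terms of the heights of the points.
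\end{abstract}

\section{Introduction}

The support problem asks whether a dependence between rational points of an algebraic group can be read off from the orders of their reductions. Throughout, $G\neq0$ is the product of an abelian variety and a torus over a number field $K$. We write $\OO=\End_KG$ and $E=\OO\otimes\Q$, and densities are Dirichlet densities. For points $P_1,\ldots,P_n,Q_1,\ldots,Q_m$ in $G(K)$, consider the following condition on a prime $\p$ of $K$:
\begin{equation}\tag{M}
\ord(Q_i\bmod\p)\mid\ord(P_j\bmod\p)\quad\text{for some $i$ and $j$.}
\end{equation}
Let $c_{ij}$ be the order, possibly infinite, of $Q_i$ in $G(K)/\OO P_j$. Perucca \cite[Theorem 1]{Pmulti} proved that if (M) holds with density $1$ then some $c_{ij}$ is finite. The case $m=n=1$ is due to Larsen \cite{Larsen} for abelian varieties and to Perucca \cite{Ptwo} in general. The study of several points goes back to Bara\'nczuk, see \cite{Bar}.

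This leaves two questions: how small can $c_{ij}$ be taken, and how often may (M) fail? For $m=n=1$ and abelian varieties, $c_{11}$ divides an integer depending only on $G$ and $K$ \cite[Proposition 10]{Ptwo}. Demeyer and Perucca \cite{DP} showed that the exponent of the torsion of $G(K)$ is such an integer for products of simple abelian varieties which are pairwise equal or non-isogenous and have maximal endomorphism rings, but not in general. For several points, \cite[Proposition 11]{Pmulti} removes the constant when $m=1$ or $n=1$, under independence assumptions.

In general no uniform constant exists. On $\mathbb G_m^2$ over $\Q$, take $Q_1=(2,3)$, $P_1=(2^q,3)$ and $P_2=(2,3^q)$, where $q$ is any prime power. Then (M) holds for all primes greater than $3$, while $c_{11}=c_{12}=q$. We show that what can be bounded is the number of prime divisors.

Given sets $L_{ij}$ for $1\le i\le m$ and $1\le j\le n$, called lists, a \emph{colouring} is a choice of $\ell_{ij}\in L_{ij}$ such that $\ell_{ij}\ne\ell_{i'j'}$ whenever $j\ne j'$. Let $\ch(m,n)$ be the least $k$ such that a colouring exists whenever all lists have at least $k$ elements. This is the list chromatic number of the complete $n$-partite graph with parts of size $m$. Clearly $\ch(m,1)=1$. By \cite{ERT}, \cite{Kie} and \cite{Alon} respectively,
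$$\ch(1,n)=\ch(2,n)=n,\qquad \ch(3,n)=\Big\lceil\frac{4n-1}3\Big\rceil,\qquad \ch(m,n)\asymp n\log m\quad(m,n\ge2).$$

Let $t$ be the exponent of the torsion of $G(K)$. Fix a maximal order $\MM\supseteq\OO$ of $E$ and a positive integer $\kappa$ with $\kappa\MM\subseteq\OO$. Let $b_m$ be the least common multiple of the prime powers $\ell^a>1$ such that $\ell^a+\ell^{a-1}\le m$; in particular $b_1=b_2=1$.

\begin{thm}\label{constant}
Suppose that \textup{(M)} holds for a set of primes of upper density $1$. Then there are indexes $i,j$, an endomorphism $\phi\in\OO$ and a positive integer $d$ with at most $\ch(m,n)-1$ distinct prime divisors such that
$$t\,\kappa\,b_m\,d\;Q_i=\phi(P_j)\,.$$
\end{thm}

For $n=1$ we have $d=1$, and Example~\ref{bm} shows that $b_m$ cannot be replaced by a proper divisor. For $m=n=\kappa=1$ we recover the bound of \cite{DP} quoted above.

To discuss optimality, let $w=w(G,K;m,n)$ be the least integer for which Theorem~\ref{constant} holds with $w$ in place of $\ch(m,n)-1$, when $t\kappa b_m$ may be replaced by any positive integer independent of the points. Let $u$ be the sum of the sizes of the matrix algebras whose product is $E\otimes\mathbb C$; for example $u=r$ for $\mathbb G_m^r$. Points are \emph{independent} if they form a basis of a free $\OO$-module. Any given number of independent points exists over a finite extension of $K$ \cite[Lemma 3]{Pmulti}.

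\begin{thm}\label{optimal}
Suppose that $G(K)$ contains an independent point.
\begin{enumerate}
\item If $u\ge n$ then $w=\ch(m,n)-1$.
\item For all $n\ge2$ and $m\ge1$, with implied constants depending only on $u$, we have
$$\begin{cases}
w=0&\text{if $E=\Q$,}\\
w\asymp\log(mn)&\text{if $E$ is commutative and $E\neq\Q$,}\\
w\asymp n\log(2m)&\text{if $E$ is not commutative.}
\end{cases}$$
\end{enumerate}
\end{thm}

We turn to the second question. Let $\ord_\ell$ denote the $\ell$-adic valuation of the order. For a finite set $S$ of rational primes, (M) implies the condition
\begin{equation}\tag{M$_S$}
\text{for some $i$ and $j$:}\quad\ord_\ell(Q_i\bmod\p)\le\ord_\ell(P_j\bmod\p)\quad\text{for all $\ell\in S$.}
\end{equation}
By \cite[Theorem 8]{Pmulti}, a relation exists if (M$_S$) holds with density $1$ and $S$ has $n$ elements.

Write $\End_{\bar K}G\otimes\Q=E_1\times\cdots\times E_s$, where $E_k$ is simple of dimension $\rho_k^2$ over its centre and $\rho_1\ge\cdots\ge\rho_s$. Fix a projective embedding of $G$, hence a logarithmic height. For $H\ge16$ put
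$$\delta(H)=\prod_{k=1}^{\min(m,s)}\big((\log H)^{\rho_k}\log\log H\big)^{-n}.$$
For instance, $\delta(H)=(\log H\log\log H)^{-n}$ for $\mathbb G_m$ and for elliptic curves. The constants $\gamma,\gamma'>0$ below depend only on $G$, $K$, the height function, $m$ and $n$.

\begin{thm}\label{density}
\begin{enumerate}
\item Suppose that the points have height at most $H$, and that \textup{(M)} holds for a set of primes of upper density greater than $1-\gamma\,\delta(H)$. Then some $c_{ij}$ is finite. Here \textup{(M)} may be replaced by \textup{(M$_S$)}, where $S$ consists of the primes up to $\gamma^{-1}\log H$.
\item Over a suitable finite extension of $K$ there are, for every sufficiently large $H$, points of height at most $H$ such that all $c_{ij}$ are infinite and, for every finite $S$, condition \textup{(M$_S$)} holds with density at least $1-\gamma'\delta(H)$. If $G$ is a torus and GRH holds, then \textup{(M)} itself holds with lower density at least $1-\gamma'\delta(H)$.
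\end{enumerate}
\end{thm}

Thus $\delta(H)$ is the correct order of magnitude for the conditions (M$_S$), for every $G$. For (M) we prove optimality only for tori and under GRH, since controlling all $\ell$ at once is a problem of the type of Artin's primitive root conjecture. GRH is used nowhere else.

\section{Preliminaries}

Write $G=A\times\mathbb T$, with $A$ an abelian variety and $\mathbb T$ a torus. Let $\Omega=\mathrm{Gal}(\bar K/K)$, with its Haar probability measure, and let $\Omega_0$ be the subgroup fixing all torsion points of $G$. Let $T_\ell\subset V_\ell$ be the integral and rational Tate modules of $G$. We give $V_\ell$ the sup norm $|\cdot|$ in a basis of $T_\ell$, so that the class of $v$ in $V_\ell/T_\ell=G[\ell^\infty]$ has order $\max(1,|v|)$. On rings and modules, a subscript $\ell$ denotes the tensor product with $\Z_\ell$.

A prime $\ell$ is \emph{large} if it exceeds a bound depending only on $G$ and $K$. For large $\ell$, the ring $\OO_\ell$ is a product of matrix rings over unramified extensions of $\Z_\ell$, so its finitely generated $\Z_\ell$-torsion-free modules are projective. We use the following facts.

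\begin{itemize}
\item[(F1)] There is an integer $e\ge1$ such that, for every $\lambda\in\hat\Z^\times$, some central element $\eta(\lambda)$ of $\Omega/\Omega_0$ acts as $\lambda^e$ on the torsion of $A$ and as $\lambda^{2e}$ on the torsion of $\mathbb T$.
\item[(F2)] The $\Omega$-module $V_\ell$ is semisimple with commutant $E_\ell$. For large $\ell$, the $\Omega$-module $G[\ell]$ is semisimple with commutant $\OO/\ell\OO$.
\end{itemize}

Fact (F1) is Serre's theorem on homotheties \cite[Th\'eor\`eme 3]{Win}, applied over a splitting field of $\mathbb T$ and combined with the Weil pairing. If $A=0$, one uses the cyclotomic character. Fact (F2) is due to Faltings for $A$ (see \cite{Fal,MW}) and is elementary for $\mathbb T$. By (F1) there are no non-zero maps between the two parts.

The \emph{saturation} of a subgroup of $G(K)$ consists of the points of $G(K)$ having a non-zero multiple in it.

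\begin{lem}\label{height}
An $\OO$-module generated by a bounded number of points of $G(K)$ of height at most $H$ has index at most $H^{O(1)}$ in its saturation.
\end{lem}
\begin{proof}
Let $\|x\|$ be the square root of a N\'eron--Tate height of the abelian part of $x$, plus the Weil heights of the toric coordinates of $x$ over a splitting field. This is a norm on $G(K)\otimes\Q$, and by Northcott's theorem it is bounded away from $0$ on the non-torsion points of $G(K)$. We may work modulo torsion. The module has a subgroup of finite index with a basis $x_1,\ldots,x_k$ such that $k=O(1)$ and $\|x_a\|=O(H)$. Every class of the saturation modulo this subgroup contains a point $\sum y_ax_a$ with $y\in[0,1)^k$. Two distinct such vectors $y$ are at distance $\gg1/H$, so there are $O(H^k)$ of them.
\end{proof}

From now on, $\Lambda$ is the saturation of a finitely generated $\OO$-submodule of $G(K)$ containing the points under consideration. It is finitely generated by Lemma~\ref{height}. For $x\in G(K)$ choose $\tilde x=(x_a)_{a\ge0}$ in $G(\bar K)$ with $x_0=x$ and $\ell x_{a+1}=x_a$. The Kummer homomorphism is
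$$\xi_\ell:\Omega_0\to\Hom_\OO(\Lambda,T_\ell),\qquad\xi_\ell(\tau)(x)=\tau\tilde x-\tilde x\,.$$
The next lemma is standard. We recall the argument of Ribet \cite{Ribet} because we need uniformity in $\Lambda$.

\begin{lem}\label{kummer}
The map $\xi_\ell$ has open image, and it is surjective for large $\ell$. For finite $S$, the image of $(\xi_\ell)_{\ell\in S}$ is the product of the images.
\end{lem}
\begin{proof}
Let $(\Bbbk,W)$ be $(\Q_\ell,V_\ell)$ or, for large $\ell$, $(\F_\ell,G[\ell])$. Since $\Lambda$ is saturated, $\Lambda\otimes\Bbbk$ injects into $H^1(\Omega,W)$. By (F1), a central element of $\Omega/\Omega_0$ has no non-zero fixed vector in $W$, so $H^1(\Omega/\Omega_0,W)=0$. Hence no non-zero element of $\Lambda\otimes\Bbbk$ is killed by all the $\xi_\ell(\tau)$.

The span of the $\xi_\ell(\tau)$ is an $\Omega$-submodule of $\Hom_\OO(\Lambda,W)$, which is a direct summand of a power of $W$. If the span were proper, by semisimplicity it would be killed by a non-zero $\Omega$-map $\Hom_\OO(\Lambda,W)\to W$. Every such map is the evaluation at an element of $\Lambda\otimes\Bbbk$: this holds for free $\OO\otimes\Bbbk$-modules by (F2), hence for their direct summands. So the span is everything. This gives openness and, by Nakayama's lemma, surjectivity for large $\ell$. The last assertion holds because the images are pro-$\ell$ groups for distinct $\ell$.
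\end{proof}

\begin{lem}\label{homothety}
Put $D=2e\dim G$ and let $v\geq1$. Let $U\subseteq\Omega/\Omega_0$ be a set of measure $\mu$ which is stable under multiplication by all $\eta(\lambda)$. The set of $\sigma\in U$ such that $\ell^v$ divides $\det(\sigma-1\,|\,T_\ell)$ has measure at most $2D\,\ell^{-\lceil v/D\rceil}\mu$.
\end{lem}
\begin{proof}
For fixed $\sigma$, the determinant of $\eta(\lambda)\sigma-1$ is a polynomial of degree $D$ in $\lambda\in\Z_\ell^\times$ whose leading coefficient is a unit. If $\ell^v$ divides it, then $\lambda$ is within distance $\ell^{-v/D}$ of a root. So $\lambda$ lies in one of at most $D$ classes modulo $\ell^{\lceil v/D\rceil}$. We conclude by integrating over $\sigma\in U$.
\end{proof}

In particular, $\sigma-1$ is invertible on $V_\ell$ for all $\sigma$ in an open subset of $\Omega$ of measure $1$. For such $\sigma$, let $X_\ell(\sigma)$ be the subgroup of $G[\ell^\infty]$ fixed by $\sigma$. Its order is the $\ell$-part of $\det(\sigma-1)$. Following Pink \cite{Pink04}, define
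$$r_{\ell,\sigma}:\Lambda\to X_\ell(\sigma),\qquad r_{\ell,\sigma}(x)=(\sigma-1)^{-1}(\sigma\tilde x-\tilde x)\bmod T_\ell\,.$$
This map is $\OO$-linear and does not depend on the choice of $\tilde x$. For $\tau\in\Omega_0$, and for $N\geq1$ such that $\sigma^N-1$ is invertible, the definition gives
\begin{equation}\label{shift}
r_{\ell,\tau\sigma}=r_{\ell,\sigma}+(\sigma-1)^{-1}\xi_\ell(\tau),\qquad r_{\ell,\sigma^N}=r_{\ell,\sigma}\,.
\end{equation}

\begin{lem}\label{cheb}
Consider any condition on the numbers $\ord_\ell(x\bmod\p)$ involving finitely many $\ell$ and finitely many $x\in\Lambda$. The primes satisfying it have a density, equal to the probability that the numbers $\ord_\ell r_{\ell,\sigma}(x)$ satisfy it. This density is positive if the condition is satisfied by one $\sigma$.
\end{lem}
\begin{proof}
Exclude finitely many $\p$, and let $\sigma$ be a Frobenius element at $\p$. Reduction identifies the $\ell$-power torsion, so we may compute $r_{\ell,\sigma}(x)$ over the residue field. Write $(x\bmod\p)=x'+x''$, where $x'$ has $\ell$-power order and $x''$ has order prime to $\ell$. We can take $\tilde x''$ fixed by Frobenius, while $\tilde x'$ is an element of $V_\ell$ lifting $x'$. Hence $r_{\ell,\sigma}(x)=x'$.

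The functions $\sigma\mapsto\ord_\ell r_{\ell,\sigma}(x)$ are locally constant class functions, and they factor through an extension ramified at finitely many primes. So the condition and its negation define two open sets, stable under conjugation, whose measures add up to $1$. Chebotarev's theorem gives the result.
\end{proof}

\begin{lem}\label{realize}
Let $S$ be finite, and let $f_\ell\in\Hom_\OO(\Lambda,V_\ell)$ for $\ell\in S$. Suppose that for every $(i,j)$ there is $\ell\in S$ with $|f_\ell(Q_i)|>|f_\ell(P_j)|$. Then \textup{(M$_S$)} fails for a positive density of primes.
\end{lem}
\begin{proof}
Let $\sigma\in\Omega$ lift $\eta(\lambda)$, where $\lambda=(1+\ell)_\ell$. Then $\sigma^N-1$ is invertible on every $V_\ell$ for all $N\ge1$. Fix $k\geq0$. If $N$ is sufficiently divisible, Lemma~\ref{kummer} provides $\tau\in\Omega_0$ with $\xi_\ell(\tau)=(\sigma^N-1)\ell^{-k}f_\ell$ for all $\ell\in S$. By \eqref{shift},
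$$r_{\ell,\tau\sigma^N}(x)=r_{\ell,\sigma}(x)+\ell^{-k}f_\ell(x)\,.$$
For $k$ big enough this point has order $\ell^k|f_\ell(x)|$ if $f_\ell(x)\ne0$. Otherwise its order does not depend on $k$. We conclude by Lemma~\ref{cheb}.
\end{proof}

The following lemma accounts for $b_m$. The use of a group algebra in characteristic $\ell$ is an idea of Olson \cite{Olson}.

\begin{lem}\label{cover}
Let $q>1$ be a power of $\ell$, and let $\chi_1,\ldots,\chi_m$ be surjective homomorphisms from an abelian group $\Phi$ to $\Z/q\Z$. If $m<q+q/\ell$ then their kernels do not cover $\Phi$.
\end{lem}
\begin{proof}
Suppose that they do. The image of $\Phi$ in $(\Z/q\Z)^m$ is a quotient of some $(\Z/q\Z)^r$, so we may assume that $\Phi=(\Z/q\Z)^r$ and $\chi_i(x)=\sum_ka_{ik}x_k$ with integers $a_{ik}\ge0$. The polynomial $\prod_i(\prod_kZ_k^{a_{ik}}-1)$ vanishes on all $r$-tuples of $q$-th roots of unity, hence it lies in the ideal of $\Z[Z_1,\ldots,Z_r]$ generated by the $Z_k^q-1$. Reduce modulo $\ell$, put $Z_k=1+z_k$ and take the terms of lowest degree. The non-zero linear forms $\bar\chi_i=\sum_ka_{ik}z_k$ then satisfy
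$$\textstyle\prod_i\bar\chi_i\in(z_1^q,\ldots,z_r^q)\subset\F_\ell[z_1,\ldots,z_r]\,.$$
This ideal is invariant under linear changes of variables.

We construct a complete flag $W_r\supset\cdots\supset W_0=0$ in the space of linear forms, and write $n_k$ for the number of $i$ with $\bar\chi_i\in W_k\setminus W_{k-1}$. For $k\ge2$, a non-zero vector of $W_k$ lies in a proportion $(\ell^{k-1}-1)/(\ell^k-1)\ge1/(\ell+1)$ of the hyperplanes. By averaging, we can choose $W_{k-1}$ so that $n_k\le m\ell/(\ell+1)<q$. In variables adapted to the flag, the lexicographically leading monomial of $\prod\bar\chi_i$ (with $z_r>\cdots>z_1$) is $\prod z_k^{n_k}$. Therefore $n_1\ge q$.

Say $\bar\chi_1\in W_1$, and consider the coset $\{\chi_1=1\}$. The $\chi_i$ with $\bar\chi_i\in W_1$ have no zero on it. Each of the other $m-n_1<q$ homomorphisms vanishes on a proportion exactly $1/q$ of it. So this coset is not covered, a contradiction.
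\end{proof}

The rest of this section is needed only for Theorem~\ref{density}. Let $\mathcal G_\ell$ be the Zariski closure over $\Z_\ell$ of the image of $\Omega$ in $\mathrm{GL}(T_\ell A)$, and let $\mathbf G_\ell$ be its generic fibre. We call $K$ \emph{admissible} if $\mathbb T$ is split, all endomorphisms of $G$ are defined over $K$, all $\mathbf G_\ell$ are connected, and the image of $\Omega$ in $\prod_\ell\mathrm{GL}(T_\ell)$ is the product of its projections. By theorems of Serre (see \cite{LP,Serre}), every $K$ has a finite admissible extension; if $A=0$, apply them to an auxiliary elliptic curve. For admissible $K$ and $A\neq0$, the following hold.

\begin{itemize}
\item[(F3)] Some Frobenius element $\pi$, at a prime of good reduction of norm $q_0$, generates a Zariski dense subgroup of a maximal torus of $\mathbf G_\ell$ for all $\ell\nmid q_0$ (Serre, see \cite[Theorem 1.2]{LP} and \cite[Section 2]{Zyw}).
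\item[(F4)] The weights of each irreducible constituent of $V_\ell A\otimes\bar\Q_\ell$ form a single orbit under the Weyl group of $\mathbf G_\ell$ \cite[Corollary 5.11]{Pink98}.
\item[(F5)] For large $\ell$ the group scheme $\mathcal G_\ell$ is reductive, and the image of $\Omega$ has bounded index in $\mathcal G_\ell(\Z_\ell)$ (Serre and Wintenberger, see \cite{Win} and the main theorem of \cite{Zyw}).
\end{itemize}

\begin{lem}\label{indep}
Let $K$ be admissible. As $\ell$ runs over the large primes, the pairs $(\sigma|_{T_\ell},r_{\ell,\sigma})$ are independent random variables. Given $\sigma|_{T_\ell}$, the map $r_{\ell,\sigma}$ is uniformly distributed in $\Hom_\OO(\Lambda,X_\ell(\sigma))$.
\end{lem}
\begin{proof}
The map $(\sigma-1)^{-1}:T_\ell\to X_\ell(\sigma)$ is surjective and $\Lambda_\ell$ is projective. By \eqref{shift} and Lemma~\ref{kummer}, on each coset of $\Omega_0$ the maps $r_{\ell,\sigma}$ are therefore independent and uniformly distributed. The law of each depends only on $\sigma|_{T_\ell}$, and the variables $\sigma|_{T_\ell}$ are independent.
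\end{proof}

Let $\epsilon_k$ be the unit element of $E_k$. For admissible $K$ and large $\ell$, the ring $\epsilon_k\OO_\ell$ is a product of matrix rings of size $\rho_k$, so each of its non-zero modules has at least $\ell^{\rho_k}$ elements. We say that $\sigma$ has \emph{type $k$ at $\ell$} if its fixed space in $G[\ell]$ has dimension $\rho_k$ and is contained in $\epsilon_kG[\ell]$.

\begin{lem}\label{type}
Let $K$ be admissible. There is a number field $F$ such that, for large $\ell$:
\begin{enumerate}
\item if $\ell$ splits completely in $F$ then, for each $k$, the probability that $\sigma$ has type $k$ at $\ell$ is $\gg1/\ell$;
\item for $k\ne k'$, the probability that $\sigma$ has the eigenvalue $1$ on both $\epsilon_kG[\ell]$ and $\epsilon_{k'}G[\ell]$ is $\ll1/\ell^2$.
\end{enumerate}
\end{lem}
\begin{proof}
If $A=0$ then $s=1$, and type $1$ means that $\sigma$ fixes the $\ell$-th roots of unity. So suppose that $A\neq0$.

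\emph{Step 1.} Let $\mathcal W$ be the set of eigenvalues of $\pi$ on $V_\ell A$, and let $F=\Q(\mathcal W)$. By (F2), for an abelian factor $k$ each irreducible constituent of $\epsilon_kV_\ell\otimes\bar\Q_\ell$ has multiplicity $\rho_k$ and occurs for no other $k$. By (F4), its weights have multiplicity one, and non-isomorphic constituents have no weight in common. So by (F3) each $\alpha\in\mathcal W$ occurs for exactly one $k$, with multiplicity $\rho_k$, and no quotient of two distinct elements of $\mathcal W$ is a root of unity.

Moreover, $\alpha^2/q_0$ is not a root of unity. Otherwise the square of the corresponding weight would be the cyclotomic character. The weight would then be fixed by the Weyl group, and it would give a one-dimensional constituent whose square is cyclotomic. This is impossible, because Hodge--Tate weights are integers.

\emph{Step 2.} Let $\ell$ be large and split in $F$, and reduce $\mathcal W$ modulo a prime above $\ell$. Then $A[\ell]$ is the direct sum of the eigenspaces $U_\alpha$ of $\pi$. Each $U_\alpha$ has dimension $\rho_k$ for the relevant $k$, so it is an absolutely simple $\OO/\ell\OO$-module. Let $\Gamma$ be the image of $\Omega$ in $\mathrm{GL}(G[\ell])$, and let $Z\subseteq\Gamma$ be the stabilizer of all the $U_\alpha$. Then $Z$ acts on $U_\alpha$ by a character $\chi_\alpha$, and on $\mathbb T[\ell]$ by the cyclotomic character $\chi_0$.

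If $k$ is an abelian factor, choose $\alpha$ occurring for $k$ and put $\chi=\chi_\alpha$, $z_0=\eta(\alpha^{-1})\pi^e$. If $k$ is the toric factor, put $\chi=\chi_0$, $z_0=\eta(q_0^{-1})\pi^{2e}$. Here the arguments of $\eta$ are read in $\F_\ell^\times$. In both cases $z_0\in\ker\chi$. Consider the characters other than $\chi$ among $\chi_0$ and the $\chi_\beta$, together with the quotients $\chi_\beta/\chi_{\beta'}$ for $\beta\ne\beta'$ in $\mathcal W$. By Step 1, their values at $z_0$ are reductions of fixed algebraic numbers which are not roots of unity, so their orders tend to infinity with $\ell$. Hence none of these characters takes the value $1$ on a subset $Z'\subseteq\ker\chi$ with $\#Z'\ge\frac12\#\ker\chi\ge\#Z/(2\ell)$.

The elements of $Z'$ and their conjugates have type $k$. An element of $\Gamma$ conjugating one element of $Z'$ to another permutes the $U_\alpha$. So the fibres of the conjugation map $\Gamma\times Z'\to\Gamma$ have at most $(\#\mathcal W)!\,\#Z$ elements. This proves (1).

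\emph{Step 3.} If $k$ and $k'$ are abelian factors, let $\Theta(\sigma)$ be the resultant of the characteristic polynomials of $\sigma$ on $\epsilon_kG[\ell]$ and $\epsilon_{k'}G[\ell]$. If one of them, say $k'$, is toric, let $\Theta(\sigma)$ be the determinant of $\sigma^2-\chi_0(\sigma)$ on $\epsilon_kG[\ell]$. Expressing $\chi_0$ by the Weil pairing, we see that $\Theta$ is a polynomial of bounded degree in the entries of $\sigma|_{A[\ell]}$. By Step 1, $\Theta(\pi)\ne0$ for large $\ell$.

Viewed over $\mathbb C$, the groups $\mathbf G_\ell$ with $\ell\nmid q_0$ have conjugate maximal tori by (F3). Their roots are quotients of weights and their Weyl groups permute the weights, so they fall into finitely many conjugacy classes. Thus their degrees as varieties of matrices are bounded. By flatness, the same holds for the special fibres of the $\mathcal G_\ell$. By (F5) such a fibre is connected reductive, say of dimension $\nu$. It has at least $(\ell-1)^\nu$ rational points, of which $O(\ell^{\nu-1})$ satisfy $\Theta=0$ by B\'ezout's inequality. By (F5) again, $\Theta(\sigma)=0$ has probability $O(1/\ell)$. This event is stable under all $\eta(\lambda)$ and contains the event in (2). Now apply Lemma~\ref{homothety} with $v=1$.
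\end{proof}

\section{Proof of the results}

\begin{proof}[Proof of Theorem~\ref{constant}]
Put $C=t\kappa b_m$. If $c_{ij}$ is finite, let $L_{ij}$ be the set of primes $\ell$ with $v_\ell(c_{ij})>v_\ell(C)$. Otherwise let $L_{ij}$ be the set of all primes. If some list has fewer than $\ch(m,n)$ elements, the theorem holds with $d=c_{ij}/\gcd(c_{ij},C)$. It therefore suffices to show that a colouring $(\ell_{ij})$ yields maps $f_\ell$ as in Lemma~\ref{realize}.

\emph{Step 1.} If $c_{ij}$ is infinite, change $\ell_{ij}$ to a prime $\ell$ used by no other pair. We have $Q_i\notin EP_j$ in $\Lambda\otimes\Q$. Since $E$ is semisimple and acts faithfully on $V_\ell$, there is $f_\ell$ with $f_\ell(P_j)=0$ and $f_\ell(Q_i)\ne0$.

\emph{Step 2.} Let $\ell$ be one of the remaining colours. It is used for only one $j$. Put $P=P_j$, $I=\{i:\ell_{ij}=\ell\}$, $a=v_\ell(b_m)$ and
$$\Phi=\{f\in\Hom_\OO(\Lambda,V_\ell):f(P)\in T_\ell\}\,.$$
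For $i\in I$, the map $\Phi\to V_\ell/T_\ell$ sending $f$ to $f(Q_i)$ is killed by $c_{ij}$, so it has finite image. We claim that it is not killed by $\ell^a$.

Maximal orders are hereditary \cite[(21.4)]{Reiner}, so the surjection $\MM\to\MM P\subset\Lambda\otimes\Q$ splits. Let $\epsilon\in\MM$ be the image of $P$ under a splitting. Then $\epsilon P=P$, and $xP=0$ implies $x\epsilon=0$ for $x\in E$. Hence for every $v\in T_\ell$ the rule $xP\mapsto x\kappa\epsilon v$ defines an $E$-linear map $EP\to V_\ell$. It extends to $\Lambda\otimes\Q$, and the extension lies in $\Phi$ because $\kappa\epsilon\in\OO$.

Write $Q_i=\phi P$ in $\Lambda\otimes\Q$, with $\phi\in E$. If the claim were false, $\psi=\ell^a\kappa\phi\epsilon$ would preserve $T_\ell$. An endomorphism killing $G[\ell^b]$ is divisible by $\ell^b$, so $k\psi\in\OO$ for some integer $k$ prime to $\ell$. The point $k\ell^a\kappa Q_i-(k\psi)(P)$ would be torsion, and $c_{ij}$ would divide $tk\ell^a\kappa$. This contradicts $\ell\in L_{ij}$.

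\emph{Step 3.} Put $q=\ell^{a+1}$. By Step 2, for each $i\in I$ there is a surjection $\chi_i:\Phi\to\Z/q\Z$ which kills every $f$ with $f(Q_i)\in T_\ell$. The definition of $b_m$ gives $m<q+q/\ell$. By Lemma~\ref{cover}, some $f_\ell\in\Phi$ lies in none of the kernels, and then $|f_\ell(Q_i)|>1\ge|f_\ell(P)|$ for all $i\in I$. Lemma~\ref{realize} now contradicts the hypothesis.
\end{proof}

\begin{exa}\label{bm}
Let $q>1$ be a power of $\ell$ with $q+q/\ell\le m$. On $\mathbb G_m^2$ over $\Q$ take $P_1=(2^q,3^q)$. As the $Q_i$ take, with repetitions if necessary, the points $(2\cdot3^a,1)$ for $0\le a<q$ and $(2^{\ell a}\cdot3,1)$ for $0\le a<q/\ell$. Then $c_{i1}=q$ for all $i$. For a prime $p>3$, let $Y\subseteq\F_p^\times$ be generated by $2$ and $3$. In the cyclic $\ell$-group $Y/Y^q$, either $2$ is a power of $3$ or $3$ is a power of $2^\ell$. So some $Q_i$ has its coordinates in $Y^q$, whose order is $\ord(P_1\bmod p)$. Thus (M) holds, and any constant valid for $n=1$ is a multiple of $b_m$.
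\end{exa}

\begin{proof}[Proof of Theorem~\ref{optimal}]
\emph{Step 1: a construction.} Let $R$ be an independent point. To prove lower bounds, fix any positive integer $C$ as the proposed constant. There are infinitely many primes $\ell>n$ not dividing $C$ such that $\OO_\ell$ is a product of matrix rings over $\Z_\ell$. Let $S$ be a non-empty finite set of such primes. For each $\ell\in S$, suppose given elements $\alpha_{j\ell},\beta_{i\ell}\in\OO_\ell$ which are invertible in $E_\ell$.

By the Chinese remainder theorem, there are $\alpha_j,\beta_i\in\OO$ generating the same left ideals of $\OO_\ell$ as $\alpha_{j\ell},\beta_{i\ell}$ for all $\ell\in S$. They are invertible in $E$. Multiply each $\beta_i$ by the prime-to-$S$ part of $\prod_j[\OO:\OO\alpha_j]$, and put $P_j=\alpha_jR$ and $Q_i=\beta_iR$. Then $c_{ij}$ is finite, and its prime divisors are the $\ell\in S$ such that $\beta_{i\ell}\notin\OO_\ell\alpha_{j\ell}$.

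Call two elements of $\OO_\ell$ \emph{comaximal} if together they generate the unit left ideal. If $\alpha_{j\ell}$ and $\alpha_{j'\ell}$ are comaximal then, for all $i$ and all $\p$ outside a finite set,
\begin{equation}\label{comax}
\ord_\ell(Q_i\bmod\p)\le\ord_\ell(R\bmod\p)=\max\{\ord_\ell(P_j\bmod\p),\ord_\ell(P_{j'}\bmod\p)\}\,.
\end{equation}
Suppose that for each $\ell\in S$ the $\alpha_{j\ell}$ are pairwise comaximal. If (M) fails at such a $\p$, choose primes $\ell_{ij}$ with $\ord_{\ell_{ij}}(Q_i\bmod\p)>\ord_{\ell_{ij}}(P_j\bmod\p)$. Then $\ell_{ij}$ divides $c_{ij}$, and by \eqref{comax} no prime is used for two values of $j$. Consequently, \emph{if the sets of prime divisors of the $c_{ij}$ admit no colouring, then \textup{(M)} holds for all but finitely many $\p$.}

\emph{Step 2: the case $u\ge n$.} We may suppose $n\geq2$. Take lists $L_{ij}\subseteq S$ of size $\ch(m,n)-1$ with no colouring. Since $u\ge n$, the ring $\OO_\ell$ contains non-zero orthogonal idempotents $e_1,\ldots,e_n$ with sum $1$. Put
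$$\alpha_{j\ell}=1-e_j+\ell e_j,\qquad\beta_{i\ell}=\sum_{j:\ \ell\in L_{ij}}e_j+\sum_{j:\ \ell\notin L_{ij}}\ell e_j\,.$$
The $\alpha_{j\ell}$ are pairwise comaximal, and the set of prime divisors of $c_{ij}$ is $L_{ij}$. Step 1 gives $w\ge\ch(m,n)-1$. Together with Theorem~\ref{constant}, this proves (1).

\emph{Step 3: $E$ is not commutative.} The upper bound follows from Theorem~\ref{constant} and \cite{Alon}. For the lower bound, note that $\OO_\ell$ has a matrix factor of size at least $2$. Let $\alpha_{j\ell}$ have determinant $\ell$ in this factor and be $1$ in the others. As $\ell>n$, we can arrange that the kernels of these $n$ matrices modulo $\ell$ are distinct lines, so that the $\alpha_{j\ell}$ are pairwise comaximal. Given subsets $L_1,\ldots,L_m$ of $S$, put $\beta_{i\ell}=1$ if $\ell\in L_i$ and $\beta_{i\ell}=\ell$ otherwise. Then the set of prime divisors of $c_{ij}$ is $L_i$ for every $j$.

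Taking all $L_i$ equal and of size $n-1$ gives $w\ge n-1$. For $m\ge4$ we use lists in the spirit of \cite{Alon}. Put $a=\lfloor\log_4m\rfloor$, let $S$ consist of $2a$ blocks of $\lfloor n/2\rfloor$ primes, and let the $L_i$ run through all unions of $a$ blocks. This is possible because $\binom{2a}a\le m$. Since $\#S\le an$, in a colouring some $j$ would use at most $a$ colours. These would all lie outside some $L_i$, which is absurd. So $w\ge a\lfloor n/2\rfloor$, and altogether $w\gg n\log(2m)$.

\emph{Step 4: the lower bound for commutative $E\ne\Q$.} By repeating points we see that $w$ is non-decreasing in $m$ and $n$. Since $u\ge2$, part (1) gives $w\ge\ch(m,2)-1\gg\log m$. Next let $\#S=\lfloor\log_2n\rfloor$. For $\ell\in S$ take two comaximal elements $\alpha_{1\ell},\alpha_{2\ell}$ as in Step 2. Apply the construction with $m=1$, $\beta_{1\ell}=1$, and one point $P_j$ for each way of choosing one of the two elements at every $\ell\in S$. By \eqref{comax}, for almost every $\p$ some $j$ satisfies $\ord_\ell(Q_1\bmod\p)\le\ord_\ell(P_j\bmod\p)$ for all $\ell\in S$. The set of prime divisors of each $c_{1j}$ is $S$, so the inequality is automatic for $\ell\notin S$. Thus (M) holds and $w\ge\lfloor\log_2n\rfloor$.

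\emph{Step 5: the upper bound for commutative $E$.} Let $\Delta$ be the absolute value of the discriminant of $\MM$. Define the lists $L_{ij}$ as in the proof of Theorem~\ref{constant}, but with $C=t\kappa^2\Delta$. Pairs with infinite $c_{ij}$ are treated with auxiliary primes as in Step 1 of that proof. For the other pairs write $Q_i=\phi P_j$ in $\Lambda\otimes\Q$, where $\phi\in E$ vanishes in each field factor of $E$ in which $P_j$ vanishes.

The algebra $E_\ell$ is a product of at most $u$ local fields $E_\lambda$. If $\ell\in L_{ij}$ then $\kappa^2\Delta\phi\notin\OO_\ell$, so $\kappa\Delta\phi_\lambda$ is not integral for some $\lambda$. Call such a $\lambda$ \emph{useful} for $(i,j)$. The $\lambda$-component of $Q_i$ is then non-zero. Since $v_\lambda(\Delta)+1\ge v_\lambda(\ell)$, we also have $\phi_\lambda^{-1}\in\ell\kappa\MM_\ell\subseteq\ell\OO_\ell$.

For each $\ell$ occurring in a finite list, choose $\lambda$ uniformly and independently. Take $f_\ell$ with values in the $\lambda$-component of $V_\ell$ and killing no $Q_i$ whose $\lambda$-component is non-zero; this only requires avoiding finitely many proper subspaces. If $\lambda$ is useful for $(i,j)$ then
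$$|f_\ell(P_j)|=|\phi_\lambda^{-1}f_\ell(Q_i)|<|f_\ell(Q_i)|\,.$$
The probability that no chosen $\lambda$ is useful for $(i,j)$ is at most $(1-1/u)^{\#L_{ij}}$. If all lists have more than $u\log(mn)$ elements, or if $u=1$ and no list is empty, these probabilities add up to less than $1$. Then (M) fails with positive density by Lemma~\ref{realize}. Hence $w\le u\log(mn)$, and $w=0$ if $E=\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}\,(1)]
Suppose that all $c_{ij}$ are infinite. We show that (M$_S$) fails with density $\gg\delta(H)$. Over a finite extension $K'$ the $c_{ij}$ remain infinite, as one sees by taking the trace of a relation. By Lemma~\ref{cheb}, the density of failure over $K$ is at least $1/[K':K]$ times that over $K'$. So we may assume that $K$ is admissible.

\emph{Step 1.} For each $(i,j)$ choose $k=k(i,j)$ such that $\epsilon_kQ_i\notin EP_j$. Let $B$ be the product, over all $(i,j)$, of the index of $\OO P_j+\OO Q_i$ in its saturation. By Lemma~\ref{height}, $\log B\ll\log H$. Let $y=\gamma_1\log H$, where $\gamma_1$ is a sufficiently big constant; in particular $y\ge2m$ and all primes $\ell\ge y$ are large. Let $\mathcal L$ be the set of primes in $[y,2y]$ which split completely in $F$ and do not divide $B$. At most $\log B/\log y$ primes of this interval divide $B$, so $\#\mathcal L\gg y/\log y$.

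\emph{Step 2.} For $\ell\in\mathcal L$ and indexes $j,k$, let $\mathcal E(\ell,j,k)$ be the event
$$\ord_\ell r_{\ell,\sigma}(Q_i)>\ord_\ell r_{\ell,\sigma}(P_j)\quad\text{for all $i$ with $k(i,j)=k$.}$$
We claim that it has probability $\gg\ell^{-1-\rho_k}$.

Fix $\sigma|_{T_\ell}$ of type $k$, and put $X=X_\ell(\sigma)$ and $Y=X/\ell X$. Then $X=\epsilon_kX$ and $\#Y=\#X[\ell]=\ell^{\rho_k}$, so $Y$ is a simple module. By Nakayama's lemma, every element of $X\setminus\ell X$ generates $X$ as a module. Its order is therefore the exponent of $X$, which exceeds the order of every element of $\ell X$. By Lemma~\ref{indep} and the projectivity of $\Lambda_\ell$, the map $\bar r:\Lambda\to Y$ induced by $r_{\ell,\sigma}$ is uniformly distributed in $\Hom_\OO(\Lambda,Y)$. It lies in the subgroup $\Psi=\{\bar r:\bar r(P_j)=0\}$ with probability at least $\ell^{-\rho_k}$.

Let $k(i,j)=k$. Since $\ell\nmid B$, the module $\Lambda_\ell/(\OO_\ell P_j+\OO_\ell Q_i)$ is torsion-free, hence projective. So $M=(\OO_\ell P_j+\OO_\ell Q_i)/\OO_\ell P_j$ is a direct summand of $\Lambda_\ell/\OO_\ell P_j$. The simple algebra $E_k$ acts faithfully on $(EP_j+EQ_i)/EP_j$, so every matrix factor of $\epsilon_k\OO_\ell$ acts non-trivially on $M$. Each factor has only one simple module, and therefore $M$ surjects onto $Y$. It follows that $\bar r(Q_i)=0$ defines a proper subgroup of $\Psi$, which has index at least $\ell$.

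Thus with probability at least $\ell^{-\rho_k}(1-m/\ell)$ we have $\bar r(P_j)=0$ and $\bar r(Q_i)\ne0$ for all relevant $i$. The claim follows from Lemma~\ref{type}\,(1).

\emph{Step 3.} Split $\mathcal L$ into $ns$ disjoint sets $\mathcal L_{jk}$, each of size $\gg y/\log y$. By Step 2 and Lemma~\ref{indep}, the probability that $\mathcal E(\ell,j,k)$ occurs for some $\ell\in\mathcal L_{jk}$ is $\gg y^{-\rho_k}/\log y$, and these events are independent for distinct $(j,k)$. If they occur for all pairs of the form $(j,k(i,j))$, then (M$_S$) fails for every $S\supseteq\mathcal L$. For each $j$ there are at most $\min(m,s)$ such values of $k$. By Lemma~\ref{cheb}, the density of failure is
$$\gg\prod_{k=1}^{\min(m,s)}\big(y^{\rho_k}\log y\big)^{-n}\gg\delta(H)\,.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}\,(2)]
Extend $K$ so that it is admissible and $G(K)$ contains two independent points $R,R'$. Let $\Lambda$ be the saturation of $\OO R+\OO R'$. By repeating points, we may suppose that $m\le s$. Fix non-zero integer multiples $\theta_i\in\OO$ of the $\epsilon_i$. With a positive integer $a$ to be chosen below, put
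$$y=\frac{\log H}{8a},\qquad N=\lcm(1,\ldots,\lfloor y\rfloor)^a,\qquad P_j=R+jR',\qquad Q_i=N\theta_iR'\,.$$
All $c_{ij}$ are infinite because $R$ and $R'$ are independent. Take $H$ sufficiently big. Then $N\le H^{1/4}$, so the heights of the points, which are $O(N^2)$, are at most $H$. Moreover, every prime $\ell>y$ is large, exceeds $n$, and is such that $R,R'$ is a basis of $\Lambda_\ell$.

Write $o_\ell(x)=\ord_\ell r_{\ell,\sigma}(x)$. By Lemma~\ref{cheb}, we have to bound the probability that for every $(i,j)$ there is a prime $\ell=\ell_{ij}\in S$ with $o_\ell(Q_i)>o_\ell(P_j)$.

\emph{Step 1: some $\ell=\ell_{ij}$ is at most $y$.} Then $r_{\ell,\sigma}(Q_i)\ne0$, so $\ell^{v_\ell(N)}$ divides $\#X_\ell(\sigma)$. We have $\ell^{v_\ell(N)}\ge y^{a/2}$. By Lemma~\ref{homothety}, this case has probability at most $2Dy^{1-a/(2D)}$. We choose $a$, independently of $H$, so that this is $O(\delta(H))$.

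\emph{Step 2: all $\ell_{ij}$ exceed $y$.} For $\ell>y$ and $j\ne j'$, the relation $(j-j')R'=P_j-P_{j'}$ gives
$$o_\ell(Q_i)\le o_\ell(R')\le\max\{o_\ell(P_j),o_\ell(P_{j'})\}\quad\text{for all $i$.}$$
So no prime is used for two values of $j$. Grouping the pairs by the value of $\ell_{ij}$, we obtain a partition into blocks of the form $I\times\{j\}$.

Suppose that $o_\ell(Q_i)>o_\ell(P_j)$ for all $i\in I$, and put $X=X_\ell(\sigma)$ and $\rho_I=\sum_{i\in I}\rho_i$. Then $\epsilon_iX\ne0$ for all $i\in I$. This has probability $O(\ell^{-1})$ by Lemma~\ref{homothety}, and $O(\ell^{-2})$ if $\#I\ge2$ by Lemma~\ref{type}\,(2). In addition, $\epsilon_ir_{\ell,\sigma}(P_j)$ lies in the submodule of elements of non-maximal order in $\epsilon_iX$, which has index at least $\ell^{\rho_i}$. Given $\sigma|_{T_\ell}$, the point $r_{\ell,\sigma}(P_j)$ is uniformly distributed in $X$ by Lemma~\ref{indep}. So this second requirement holds for all $i\in I$ with probability at most $\ell^{-\rho_I}$.

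Summing over the primes $\ell>y$, we get $O(y^{-\rho_I}/\log y)$ if $\#I=1$ and $O(y^{-\rho_I-1})$ otherwise. Both are $O\big(\prod_{i\in I}(y^{\rho_i}\log y)^{-1}\big)$. Distinct blocks use distinct primes, so by Lemma~\ref{indep} we may multiply these bounds over the blocks. Summing over the finitely many partitions gives $O(\delta(H))$, uniformly in $S$. This proves the first assertion.

\emph{Step 3: tori.} Let $G=\mathbb G_m^r$, and let $x_j\in K^\times$ be the first coordinate of $P_j$, which is not a root of unity. Let $S$ be the set of primes up to $z$. If (M$_S$) holds at $\p$ and (M) does not, then some prime $\ell>z$ divides the index of some $\langle x_j\bmod\p\rangle$ in the multiplicative group of the residue field. Under GRH, the upper density of such $\p$ tends to $0$ as $z\to\infty$, by Hooley's method \cite{Hooley} in the form of \cite[Theorem 3.1]{Lenstra}. Letting $z\to\infty$ gives the second assertion.
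\end{proof}

\end{document}
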